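# Cores of scale-free random graphs at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge3$, the $k$-core of a random graph with light-tailed degrees appears in one jump. For power-law degrees with exponent three it can instead grow continuously, as Riordan, *Combin. Probab. Comput.* (2008), proved for the graph with edge probabilities $c/\sqrt{ij}$. We determine the critical behavior of this transition. In Riordan's graph the critical window has width $n^{-(k-2)/(2k-2)}$, and inside it the core has order $n^{(k-2)/(k-1)}$ vertices. The limit law is given by the last passage of a self-similar Gaussian process over a curve. We also find the size of the core at every distance $o(1)$ below and above the window. These results follow from general theorems for configuration models and uniform simple graphs. For percolation on the configuration model, we describe the evolution of the core across the window.

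## 1. Introduction

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. In sparse random graphs it has a phase transition: as the edge density passes a critical value, the core starts to contain a positive fraction of the $n$ vertices. For $k\ge3$, Pittel, Spencer and Wormald [18] located this value for the Erdős–Rényi graph and showed that the transition is a jump. Laws of large numbers for other models followed in [9, 13, 17]. A finer question is how wide the critical window is and what happens inside it. For the giant component this was answered by Bollobás [3], Łuczak [15] and Aldous [1]. For the $k$-core, Janson and Luczak [14] showed that, with light-tailed degrees, the jump occurs in a Gaussian window of width $n^{-1/2}$. Dembo and Montanari [6] obtained sharper asymptotics for hypergraph cores.

Heavy tails change the picture [7, 9, 11, 19]. If the degrees follow a power law with exponent $\tau>3$, the core still appears with a jump. If $\tau<3$, it survives percolation with any fixed retention probability. At $\tau=3$, the exponent of the Barabási–Albert network, there is a non-trivial threshold at which the core can grow *continuously*. Riordan [19] proved this for the graph with independent edges of probability $c/\sqrt{ij}$. Its threshold is $c=(k-2)/2$, and at relative distance $\delta$ above it the limiting fraction of vertices in the core is of order $\delta^{2/(k-2)}$.

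These results let $n\to\infty$ first, so at the critical point they say only that the core has $o(n)$ vertices. To our knowledge, the order of the critical core, the width of the window and the scaling limit of this transition have remained open.

**Our main contribution.** We prove the following.

1. In Riordan's graph, the window has width $n^{-(k-2)/(2k-2)}$ and the critical core has order $n^{(k-2)/(k-1)}$ vertices, with an explicit non-degenerate limit law.
2. At distance $\delta=o(1)$ below the window, the core has a random size of order $\delta^{-2}$. Above the window, Riordan's asymptotic formula holds all the way down to its edge.
3. Limits of the same form hold for configuration models and uniform simple graphs, under general assumptions on the degrees.
4. For percolation on the configuration model, the core sizes converge jointly across the window. With regularly spaced degrees the limit is a pure jump process. With i.i.d. degrees there are logarithmic corrections and a different limit.

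### 1.1 The model

Fix $k\ge3$ and put
$$\kappa=(k-2)/2,\qquad \theta=\zeta(1/2)\sqrt\kappa,$$
where $\zeta(1/2)=-1.46\ldots$ is the value of the Riemann zeta function. Let $v_k(G)$ and $e_k(G)$ be the numbers of vertices and edges of the $k$-core of $G$. A loop counts twice in the degree.

Let $\boldsymbol d=(d_i)_{i\le n}$ have even sum $\ell_n$. The configuration model $\mathrm{CM}_n(\boldsymbol d)$ gives vertex $i$ a set of $d_i$ half-edges and matches all half-edges uniformly at random. Assign independent uniform weights in $[0,1]$ to the edges, and let $\mathrm{CM}_n(\boldsymbol d,p)$ keep those of weight at most $p$. As in [11], the location of the core is governed by the function
$$\varphi_n(x)=\frac1{\ell_nx}\sum_i g_x(d_i),\qquad g_x(d)=d\,\mathbb P\big(\mathrm{Bin}(d-1,x)\ge k-1\big),\qquad 0<x\le1 .$$

### 1.2 Definition and notation

We write $\Rightarrow$ for convergence in distribution and w.h.p. for "with probability tending to one". The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ have their usual meaning. Constants $C$ do not depend on $n$. Functions on $(0,\infty)$ converge locally uniformly.

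Let $\Pi$ be a unit-rate Poisson process and let $q(j)=(j-2k+2)\mathbf 1_{\{j\ge k\}}$. Let $\mathcal Q$ be the continuous centered Gaussian process on $(0,\infty)$ with
$$\mathrm{Cov}(\mathcal Q(s),\mathcal Q(t))=(k-2)\int_0^\infty \mathrm{Cov}\big(q(\Pi(sy)),q(\Pi(ty))\big)\,\frac{dy}{y^3}.\tag{1.1}$$
Its existence is part of Lemma 9. For $a>0$, the processes $\mathcal Q(a\,\cdot)$ and $a\mathcal Q$ have the same law. Define
$$Z(s)=2\int_s^\infty\frac{\mathcal Q(u)}{u^3}\,du-\frac{\mathcal Q(s)}{s^2}.\tag{1.2}$$
Then $e^tZ(e^t)$ is a stationary Gaussian process. Summing the expected suprema of $|Z|$ over dyadic intervals shows that $Z(s)\to0$ almost surely as $s\to\infty$.

### 1.3 Main results for critical configuration models

**Assumption 1.** There are $p_c\in(0,1]$ and positive sequences $x_n\to0$, $\varepsilon_n\to0$, $b_n\to\infty$, with
$$b_n\sim\ell_nx_n^2/p_c,\qquad (\varepsilon_n\sqrt{b_n})^{-1}\to\sigma\in\{0,1\},$$
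such that the following hold.

(i) *(Tail.)* $\#\{i:d_i>y\}\le C\ell_ny^{-2}$ for all $y>0$. For each fixed $y>0$, $\;b_n^{-1}\#\{i:d_i>y/x_n\}\to\kappa y^{-2}$.

(ii) *(Critical window.)* The functions $F_n(s)=\big(p_c\varphi_n(sx_n)-1\big)/\varepsilon_n$ converge to a continuously differentiable function $F$ on $(0,\infty)$.

(iii) *(No larger core.)* $\lambda^*:=-\lim_{K\to\infty}\limsup_{n}\sup_{K\le s\le1/x_n}F_n(s)$ belongs to $(-\infty,\infty]$.

For $\lambda<\lambda^*$, put $p_n(\lambda)=p_c(1+\lambda\varepsilon_n)$ and
$$S(\lambda)=\sup\{s>0:\ \lambda+F(s)+\sigma Z(s)>0\},\qquad\sup\emptyset=0 .$$
The process $S$ is finite and non-decreasing. Call $\lambda<\lambda^*$ *regular* if $S$ is almost surely continuous at $\lambda$.

**Theorem 1.** *Under Assumption 1, let $\lambda_1>\dots>\lambda_r$ be regular, with $p_n(\lambda_1)\le1$. Write $G_j=\mathrm{CM}_n(\boldsymbol d,p_n(\lambda_j))$. Then*
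$$\Big(\frac{v_k(G_j)}{b_n},\frac{e_k(G_j)}{b_n}\Big)_{j\le r}\Rightarrow\Big(\frac{S(\lambda_j)^2}{2(k-1)},\frac{S(\lambda_j)^2}{2}\Big)_{j\le r}.$$

**Theorem 2.** *Suppose that $\boldsymbol d$ is graphical, that Assumption 1 holds with $p_c=1$, and that $0$ is regular. Then the conclusion of Theorem 1, with $r=1$ and $\lambda_1=0$, holds for the uniform simple graph with degrees $\boldsymbol d$. If also $S(0)>0$ almost surely, then the degree in the core of any given vertex with $d_i\ge\sqrt{\ell_n}/C$ tends to infinity in probability.*

**Theorem 3.** *Let $\sigma=1$. Then every $\lambda<\lambda^*$ is regular, and $S(\lambda)$ has no atom in $(0,\infty)$. Almost surely, $S$ increases only by jumps. If $\liminf_{s\downarrow0}sF(s)>-\infty$, then almost surely $S(\lambda)>0$ for all $\lambda<\lambda^*$.*

### 1.4 The graph with edge probabilities $c/\sqrt{ij}$

In $G_n(c)$, the pairs $1\le i<j\le n$ are edges independently, with probabilities $\min\{c/\sqrt{ij},1\}$. Put
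$$\omega_n=\big((k-1)!\big)^{-1/(k-1)}\,(\kappa/n)^{(k-2)/(2k-2)} .$$

**Theorem 4.** *Let $\delta_n\to0$ and $G=G_n(\kappa(1+\delta_n))$.*

*(a) If $\delta_n/\omega_n\to-\infty$, then*
$$\delta_n^2\,v_k(G)\Rightarrow\frac1{2(k-1)}\sup\Big\{s^2:\ s>0,\ Z(s)+\frac\theta s>1\Big\}.$$

*(b) If $\delta_n/\omega_n\to\lambda\in\mathbb R$, then*
$$\omega_n^2\,v_k(G)\Rightarrow\frac1{2(k-1)}\sup\Big\{s^2:\ s>0,\ Z(s)+\frac\theta s>s^{k-2}-\lambda\Big\}.$$

*(c) If $\delta_n/\omega_n\to\infty$, then*
$$v_k(G)=(1+o_{\mathbb P}(1))\,\frac{\big((k-1)!\,\delta_n\big)^{2/(k-2)}}{(k-1)(k-2)}\,n .$$

*The limits in (a) and (b) are positive, finite and atomless. In all cases $e_k(G)/v_k(G)\to k-1$ in probability.*

For example, the critical $3$-core has order $\sqrt n$ vertices, in a window of width $n^{-1/4}$.

## 2. Important examples

We apply Theorems 1 and 2 to random degrees by conditioning on them. It suffices that the constant in Assumption 1(i) is tight and that the limits hold in probability, or in distribution when $F$ is random. This follows by passing to subsequences and using Skorohod's representation.

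Write $\nabla f(j)=f(j+1)-f(j)$ and $f_H(j)=j\mathbf 1_{\{j\ge k\}}$. Direct calculation gives
$$g_x(d)=\frac{\mathbb Ef_H(\mathrm{Bin}(d,x))}x,\qquad x\,\partial_xg_x(d)=\frac{k(k-1)\,\mathbb P(\mathrm{Bin}(d,x)=k)}{x}.\tag{2.1}$$
For any $f$, the increment in $d$ of $\mathbb Ef(\mathrm{Bin}(d,x))/x$ is $\mathbb E\nabla f(\mathrm{Bin}(d,x))$. Since $k\ge3$, both functions in (2.1) have increments bounded in absolute value by $C\min\{1,d^2x^2\}$.

### 2.1 Independent edges

Let $c=\kappa(1+\delta_n)$ and $c_{ij}=c/\sqrt{ij}$. We first study the graph $G'$ with independent edges of probability $c_{ij}/(1+c_{ij})$. The probability of an outcome is proportional to $\prod_i(c/i)^{d_i/2}$. Hence $G'$ is uniform given its degrees [4].

**Lemma 5.** *Let $b_n\to\infty$ with $b_n=o(n)$, and put $x_n=\sqrt{b_n/(4\kappa n)}$. The degrees of $G'$ satisfy $b_n\sim\ell_nx_n^2$ and Assumption 1(i) in probability. For each $\eta>0$, uniformly in $\eta\le s\le1/x_n$,*
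$$\varphi_n(sx_n)-1=\delta_n-(1+\delta_n)\rho(sr_n)+\frac{\theta}{s\sqrt{b_n}}+o_{\mathbb P}(b_n^{-1/2}).$$
*Here $r_n\sim\sqrt{\kappa b_n/n}$, and $\rho$ is increasing with $\rho(u)\sim u^{k-2}/(k-1)!$ as $u\downarrow0$.*

*Proof.* Let $\alpha=c\sum_{j\le n}j^{-1/2}=2c\sqrt n+O(1)$ and $w_i=\alpha/\sqrt i$. Then $\mathbb Ed_i\le w_i$. Also, $d_i$ can be coupled to a $\mathrm{Poi}(w_i)$ variable with mean absolute difference at most $c_{ii}+2\sum_jc_{ij}^2=O(i^{-1}\log n)$. Since $\mathrm{Var}(\ell_n)=O(n)$, we get $\ell_n=2\alpha\sqrt n+O_{\mathbb P}(\sqrt n)$.

For every $y>0$,
$$y^2\#\{i:d_i>y\}\le y^2\#\{i:w_i>y/2\}+\sum_id_i^2\mathbf 1_{\{d_i>2w_i\}}.$$
The first term is $O(n)$, and the second has mean $O(n)$ by Chernoff's bound. For fixed $\gamma>0$ and $y\to\infty$, the same bound shows that the expected number of $i$ with $|w_i-y|>\gamma y$, and with $d_i$ and $w_i$ on opposite sides of $y$, is $o(n/y^2)$. As $\alpha^2x_n^2\sim\kappa b_n$, Assumption 1(i) follows.

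Put $\Sigma(x)=\sum_ig_x(d_i)$. Apply the Efron–Stein inequality to the edge indicators, using the increment bound after (2.1). For $x\ge\eta x_n$, both $\Sigma(x)$ and $x\Sigma'(x)$ have variance at most
$$C\sum_iw_i\min\{1,w_i^2x^2\}\le Cnx.$$
Integrating the derivative gives $\mathbb E\sup_{z\le x\le2z\wedge1}|\Sigma(x)-\mathbb E\Sigma(x)|\le C\sqrt{nz}$. Summing over dyadic $z$,
$$\sup_{x\ge\eta x_n}\frac{|\Sigma(x)-\mathbb E\Sigma(x)|}{nx}=O_{\mathbb P}\big((nx_n)^{-1/2}\big)=o_{\mathbb P}(b_n^{-1/2}).$$

It remains to compute the mean. Let $\Gamma$ have the Gamma law of shape $k-1$, so that $\mathbb E[1/\Gamma]=1/(k-2)$. We have $\mathbb Eg_x(\mathrm{Poi}(w))=w\,\mathbb P(\Gamma\le wx)$. Moreover, $\sum_{i\le y}i^{-1/2}=2\sqrt y+\zeta(1/2)+O(y^{-1/2})$ for all $y>0$. Therefore
$$\begin{aligned}\mathbb E\Sigma(x)&=\alpha\,\mathbb E\sum_{i\le n\wedge(\alpha x/\Gamma)^2}i^{-1/2}+O(\log^2n)\\&=\frac{\alpha^2x}{\kappa}\Big(1-\rho\Big(\frac{\alpha x}{\sqrt n}\Big)\Big)+\alpha\zeta(1/2)+O\big(x^{-1}+\log^2n\big),\end{aligned}$$
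where
$$\rho(u)=(k-2)\,\mathbb E\big(\Gamma^{-1}-u^{-1}\big)^+=(k-2)\int_0^u\mathbb P(\Gamma\le t)\,t^{-2}\,dt.$$
Divide by $\ell_nx$ and set $r_n=\alpha x_n/\sqrt n$. ∎

*Proof of Theorem 4.* Apply Lemma 5 and Theorem 2 to $G'$, with the following choices.

| Case | $\varepsilon_n$ | $b_n$ | $\sigma$ | $F(s)$ |
|---|---|---|---|---|
| (a) | $-\delta_n$ | $\delta_n^{-2}$ | $1$ | $-1+\theta/s$ |
| (b) | $\omega_n$ | $\omega_n^{-2}$ | $1$ | $\lambda-s^{k-2}+\theta/s$ |
| (c) | $\delta_n$ | $(n/\kappa)((k-1)!\,\delta_n)^{2/(k-2)}$ | $0$ | $1-s^{k-2}$ |

Since $\rho$ is non-negative and increasing, $\lambda^*\ge1$ in (a) and $\lambda^*=\infty$ in (b) and (c). The point $0$ is regular and $S(0)>0$, by Theorem 3 in (a) and (b) and by inspection in (c). This proves the theorem for $G'$.

We pass to $G$ by a Hellinger comparison, as in [12]. Fix a large $m$. If $\max\{i,j\}>m$, the squared Hellinger distance between the two laws of the edge $ij$ is $O(c_{ij}^3)$. These terms sum to $O(m^{-1/2})$. So $G$ and $G'$ can be coupled to agree, except on pairs within $\{1,\dots,m\}$, with probability $1-O(m^{-1/4})$.

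By the last part of Theorem 2, w.h.p. each vertex $i\le m$ has at least $k$ neighbors $j>m$ in the core of $G'$. On these events, the vertex set of that core has minimum degree at least $k$ in $G$, so it is contained in the core of $G$. The vertex set of the latter then has minimum degree at least $k$ in $G'$. Thus the two cores have the same vertices, and their edge counts differ by at most $m^2$. Let $m\to\infty$. ∎

### 2.2 Percolation with power-law degrees

Let $D$ be a non-negative integer random variable with mean $\mu$ and $\mathbb P(D>y)\sim Ay^{-2}$. Then $\mathbb Eg_x(D)/(\mu x)\to A/(\mu\kappa)$ as $x\downarrow0$. Suppose that $p_c=\mu\kappa/A<1$. Suppose also that
$$\rho_D(x)=1-p_c\,\frac{\mathbb Eg_x(D)}{\mu x}$$
is positive on $(0,1]$ and regularly varying at $0$ with index $\beta>0$. Put $b_n=Anx_n^2/\kappa$. If the degree sum is odd, add one half-edge.

**Corollary 6.** *The conclusion of Theorem 1 holds for all real $\lambda_1>\dots>\lambda_r$ in the following cases.*

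*(a) The degrees satisfy $\#\{i:d_i>j\}=\lfloor n\mathbb P(D>j)\rfloor$ for $j\ge0$. Choose $x_n$ so that $\varepsilon_n:=\rho_D(x_n)\sim b_n^{-1/2}$. Then $\sigma=1$ and $F(s)=\theta/s-s^\beta$.*

*(b) The degrees are i.i.d. copies of $D$. Choose $x_n$ so that $b_n\to\infty$ and $\varepsilon_n:=\rho_D(x_n)\sim\sqrt{(\log b_n)/b_n}$. Then $\sigma=0$ and $F(s)=\sqrt\kappa\,\mathcal N/s-s^\beta$, where $\mathcal N$ is standard normal.*

*In both cases $b_n=n^{\beta/(1+\beta)+o(1)}$.*

*Proof.* Assumption 1(i) is immediate in (a). In (b), it follows from binomial concentration and the maximal inequality for the mean-one martingale $y\mapsto\#\{i:d_i>y\}/(n\mathbb P(D>y))$.

Put $\Delta(x)=\sum_ig_x(d_i)-n\mathbb Eg_x(D)$. In both cases $\ell_n=n\mu+O_{\mathbb P}(\sqrt{n\log n})$. Regular variation [2] and positivity give $\rho_D(sx_n)/\varepsilon_n\to s^\beta$ and $\inf_{x\ge Kx_n}\rho_D(x)/\varepsilon_n\to K^\beta$. It therefore suffices to estimate, uniformly in $s\ge\eta$, the term
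$$\frac{p_c\Delta(sx_n)}{n\mu sx_n}=\frac{\sqrt\kappa}{s\sqrt{b_n}}\cdot\frac{\Delta(sx_n)}{\sqrt{An}}.$$

In (a), $\Delta(x)=-\sum_j\nabla g_x(j)\{n\mathbb P(D>j)\}+O(1)$, where $\{\cdot\}$ is the fractional part. Also,
$$\sum_j|\nabla g_x(j)-1|\le k\sum_j\mathbb P(\mathrm{Bin}(j,x)<k)=k^2/x.$$
By dominated convergence,
$$\frac1{\sqrt{An}}\sum_j\{n\mathbb P(D>j)\}\to\int_0^\infty\{u^{-2}\}\,du=-\zeta(1/2).$$
Hence $\Delta(sx_n)/\sqrt{An}\to\zeta(1/2)$ uniformly in $s\ge\eta$.

In (b), formula (2.1) gives $\mathrm{Var}(x\Delta'(x))\le Cnx^{-2}\,\mathbb E\min\{1,(Dx)^3\}\le Cn$. Integrating,
$$\sup_{s\ge\eta}s^{-1}|\Delta(sx_n)-\Delta(x_n)|=O_{\mathbb P}(\sqrt n).$$
Now discard the degrees above $\sqrt n(\log n)^{1/4}$. There are none w.h.p., and the mean changes by $o(\sqrt n)$. Each remaining summand of $\Delta(x_n)$ is $o(\sqrt{n\log b_n})$ and has variance asymptotic to $2A\log(x_n\sqrt n)\sim A\log b_n$. Lindeberg's theorem gives $\Delta(x_n)/\sqrt{An\log b_n}\Rightarrow\mathcal N$.

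Finally, in (b) the function $S$ is continuous if $\mathcal N>0$. If $\mathcal N<0$, its only jump is at $-\max F$, which almost surely differs from each fixed $\lambda_j$. ∎

**Remark 1.** Take the Barabási–Albert degree law $\mathbb P(D=j)=2m(m+1)/(j(j+1)(j+2))$ for $j\ge m$, with $m\ge k-2$. Then $p_c=(k-2)/(m+1)$. Let $N$ be the time of the $(k-1)$st success in Bernoulli$(x)$ trials. Since $\mathbb E[1/(N-1)]=x/(k-2)$,
$$\rho_D(x)=\frac{k-2}x\,\mathbb E\Big[\frac1{N-1}-\min\Big\{\frac1{m+1},\frac1{N+2}\Big\}\Big]>0.$$
This is asymptotic to $3x/(k-3)$ for $k\ge4$ and to $3x\log(1/x)$ for $k=3$. So Corollary 6 applies with $\beta=1$.

## 3. Discussion

**The exponent three.** At a jump transition, the limit of $\varphi_n$ has its maximum at a positive point, and the window is decided by the fluctuations near that point [14]. Here the supremum is approached as $x\downarrow0$, and the removal of low-degree vertices is nearly critical on every small scale. The limit therefore involves a whole self-similar process.

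**The largest degrees.** The term $\theta/s$ comes from the vertices of degree of order $\sqrt n$. It records the difference between their total degree and its continuum approximation. For i.i.d. degrees this difference is random, and larger by a factor of order $\sqrt{\log n}$. Its sign decides the shape of the transition: with probability $1/2$ the limit in Corollary 6(b) is continuous, and otherwise it leaves zero by a jump.

**Earlier methods.** Our exploration is that of Janson and Luczak [13], with added steps for percolation. Estimates of precision $\sqrt n$, as in [14], are too coarse here, because the fluctuations that matter have order $\sqrt{b_n}$. Lemma 8 supplies an identity that is accurate on all scales. A related limit, in which Brownian motion hits a curve, was found for the critical Karp–Sipser core by Budzinski, Contat and Curien [5].

**Open problems.** For uniform simple graphs we treat one degree sequence at a time. We have not proved the analogue of Theorem 1 for percolation on such graphs. It would also be interesting to treat the preferential attachment graph itself, which is not uniform given its degrees.

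**Overview of the proofs.** Section 4 expresses the number of half-edges awaiting removal through one sum of independent processes, and finds its Gaussian limit. Section 5 studies the last passage time and proves Theorems 1 and 3. In our examples the probability that $\mathrm{CM}_n(\boldsymbol d)$ is simple tends to zero, so Theorem 2 needs a separate argument. Section 6 proves it by coupling the two explorations.

## 4. Convergence of the exploration process

Assume the hypotheses of Theorem 1. Write $\ell=\ell_n$, $p_0=1$ and $p_j=p_n(\lambda_j)$.

Give the half-edges independent uniform labels in $[0,1]$, and let a *level* $x$ decrease from $1$ to $0$. Initially all half-edges are alive. An alive half-edge *rings*, and dies, when the level reaches its label. In the time $t=\log(1/x)$, each alive half-edge rings at rate one. A vertex, together with its alive half-edges, is *heavy* if it has at least $k$ of them, and *light* otherwise.

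**Algorithm 1.** For $j=1,\dots,r$, carry out the following round.

- **(S1)** *Thinning.* If $2m$ half-edges are alive, draw $B\sim\mathrm{Bin}(m,1-p_j/p_{j-1})$. Wait for $2B$ rings and pair the ringing half-edges consecutively.
- **(S2)** *Peeling.* While there is a light alive half-edge, kill one, wait for the next ring, and pair these two half-edges.

Let $\xi_j$ be the level at which round $j$ ends.

A ringing half-edge is uniform among those alive. Thus (S1) deletes $B$ uniformly chosen edges from a uniform matching, and (S2) reveals and deletes edges at vertices of degree less than $k$. The core of $G_j$ is the core of the graph obtained by thinning the core of $G_{j-1}$. So, jointly in $j$, the half-edges left after round $j$ have the law of those in the core of $G_j$.

Let $D_i(x)$ count the labels below $x$ at vertex $i$. For a function $f$, put
$$Q_f(x)=\sum_if(D_i(x)),\qquad\widetilde Q_f=Q_f-\mathbb EQ_f.$$
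Write $H$, $V$, $R$ and $Q$ for $Q_f$ with $f(j)$ equal to $f_H(j)$, $\mathbf 1_{\{j\ge k\}}$, $(j-k+1)^+$ and $q(j)$, respectively. Note that $Q=2R-H$.

Only light half-edges are killed. Hence vertex $i$ is heavy exactly when $D_i(x)\ge k$, and it then has $D_i(x)$ alive half-edges. In particular,
$$v_k(G_j)=V(\xi_j),\qquad e_k(G_j)=H(\xi_j)/2.\tag{4.1}$$

Let $Y(x)$ be the number of light alive half-edges. Then $Y\ge0$ and $Y(\xi_j)=0$. Define
$$W(x)=2\int_x^1\frac{\widetilde Q(u)}{u^3}\,du-\frac{\widetilde Q(x)}{x^2},\qquad X_n(s)=F_n(s)+\frac{p_cW(sx_n)}{\ell\varepsilon_n}.$$

**Proposition 7.** *We have $X_n\Rightarrow X:=F+\sigma Z$, and $\xi_1/x_n$ is tight. For each $\eta>0$ and $j\le r$,*
$$\frac{p_cY(sx_n)}{\varepsilon_n\ell(sx_n)^2}=-\lambda_j-X_n(s)+o_{\mathbb P}(1),\tag{4.2}$$
*uniformly over those $s\ge\eta$ for which $sx_n$ lies in the peeling step of round $j$, endpoints included.*

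The proof uses four lemmas. Let $\Theta(x)$ be the sum of $u^{-2}$ over the levels $u\ge x$ of rings in thinning steps. Let
$$M(x)=\sum_{\text{light rings at }u\ge x}u^{-2}-\int_x^1Y(u)u^{-3}\,du.$$
As $x$ decreases, $M$ is a martingale with predictable variation $\langle M\rangle(x)=\int_x^1Y(u)u^{-5}du$.

**Lemma 8.** *For $\xi_r\le x\le1$,*
$$\frac{Y(x)}{x^2}=\ell+\Theta(x)-\ell\varphi_n(x)-W(x)-2M(x)+E(x),\qquad|E(x)|\le x^{-2}.\tag{4.3}$$

*Proof.* Put $\Phi=Y-Q=(Y+H)-2R$. Here $Y+H$ is the number of alive half-edges, and $R$ decreases by one exactly at the heavy rings. So $\Phi$ changes by $+1$ at each ring, by $-1$ at each kill, and by a further $-2$ at each light ring. Its initial value is $\ell-2R(1)$. Integration by parts gives
$$\frac{\Phi(x)}{x^2}=\ell-2R(1)+\sum_{u\ge x}\frac{\text{change of }\Phi\text{ at }u}{u^2}+2\int_x^1\frac{\Phi(u)}{u^3}\,du.$$

We evaluate the sum in three parts. The terms $+1$ from thinning steps contribute $\Theta(x)$. In peeling steps, kills and rings alternate, with non-decreasing weights that are at most $x^{-2}$. Their contribution $E(x)$ therefore satisfies $|E(x)|\le x^{-2}$. The further terms from light rings contribute $-2M(x)-2\int_x^1Y(u)u^{-3}du$. Hence
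$$\frac{Y(x)}{x^2}=\ell+\Theta(x)-2M(x)+E(x)+\Big[\frac{Q(x)}{x^2}-2\int_x^1\frac{Q(u)}{u^3}\,du-2R(1)\Big].$$

The centered part of the bracket is $-W(x)$. For its mean, use $x\,(\mathbb ER)'(x)=\mathbb EH(x)=\ell x^2\varphi_n(x)$. This gives $(\mathbb ER(x)/x^2)'=-\mathbb EQ(x)/x^3$. So the bracket has mean $(\mathbb EQ(x)-2\mathbb ER(x))/x^2=-\ell\varphi_n(x)$. ∎

Let $\mathcal F$ be the class of functions on the non-negative integers that vanish below $k$ and are eventually affine.

**Lemma 9.** *For $f\in\mathcal F$ and $0<z\le1$,*
$$\mathbb E\sup_{z\le x\le2z\wedge1}\widetilde Q_f(x)^2\le C\ell z^2,\qquad\mathbb E\sup_{x\ge z}|W(x)|\le C\sqrt\ell/z.\tag{4.4}$$
*Locally uniformly in $s$, in probability,*
$$\frac{Q_f(sx_n)}{b_n}\to s^2\sum_{j\ge k}\frac{(k-2)f(j)}{j(j-1)(j-2)}.\tag{4.5}$$
*Moreover, $b_n^{-1/2}\widetilde Q(\cdot\,x_n)\Rightarrow\mathcal Q$ and $x_n^2b_n^{-1/2}W(\cdot\,x_n)\Rightarrow Z$. Finally, locally uniformly in $s$ as $h\downarrow0$,*
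$$\mathrm{Var}\big(Z(s+h)-Z(s)\big)\sim(k-2)s^{-3}h.\tag{4.6}$$

*Proof.* Put $m_i=d_ix$. The absolute mean and the variance of $f(D_i(x))$ are at most $C\min\{m_i,m_i^3\}$. Its second moment and its fourth central moment are at most $C\min\{m_i^2,m_i^3\}$. For $m_i>1$, these bounds hold because $f$ is Lipschitz. For $m_i\le1$, they follow from $\mathbb P(D_i(x)=j)\le m_i^j/j!$ and $k\ge3$.

Assumption 1(i) gives $\#\{i:m_i>u\}\le C\ell x^2u^{-2}$, and in particular $\max_im_i\le C\sqrt\ell\,x$. Integrating over $u$,
$$\sum_i\min\{m_i,m_i^3\}\le C\ell x^2,\qquad\sum_i\min\{m_i^2,m_i^3\}\le C\ell x^2\log(2+\ell x^2).\tag{4.7}$$
The terms of the first sum with $m_i\notin[\gamma,1/\gamma]$ contribute at most $C\gamma\ell x^2$.

The processes $D_i(e^{-t})$ are independent pure death processes. Define
$$f_1(j)=j\big(f(j-1)-f(j)\big),\qquad f_2(j)=j\big(f(j-1)-f(j)\big)^2.$$
Both belong to $\mathcal F$. By Dynkin's formula,
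$$\widetilde Q_f(e^{-t})-\int_0^t\widetilde Q_{f_1}(e^{-u})\,du\tag{4.8}$$
is a martingale with bounded jumps and predictable variation $\int_0^tQ_{f_2}(e^{-u})\,du$. Doob's inequality and (4.7) give the first bound in (4.4). Summing over dyadic intervals gives the second.

By Assumption 1(i), the measures $b_n^{-1}\sum_i\delta_{d_ix_n}$ converge vaguely on $(0,\infty)$ to $(k-2)y^{-3}dy$. If $d_ix_n\to y$, the finite-dimensional laws of $D_i(\cdot\,x_n)$ converge, with all moments, to those of $\Pi(\cdot\,y)$. The estimate after (4.7) controls small and large $y$. Hence the covariances of $b_n^{-1/2}\widetilde Q(\cdot\,x_n)$ converge to (1.1). Likewise, the means in (4.5) converge, since
$$\int_0^\infty\mathbb P(\Pi(y)=j)\,y^{-3}dy=\frac1{j(j-1)(j-2)}.$$
The means are equicontinuous, by (4.7) applied to $f_1$. Together with (4.4), this proves (4.5).

The fourth central moments sum to $O(b_n\log b_n)=o(b_n^2)$. Lyapunov's theorem therefore gives finite-dimensional convergence to $\mathcal Q$.

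For tightness on a compact interval of $s$, use (4.8) with $f=q$, divided by $\sqrt{b_n}$. The integrand is bounded in $L^2$, so the integral has a tight Hölder-$\frac12$ norm. The martingale has vanishing jumps. The sum in (4.5) equals $k-2$ for $q_2$, so its predictable variation over $[s,s']$ tends to $(k-2)\int_s^{s'}u\,du$. By the martingale central limit theorem [8, Theorem 7.1.4], it has a continuous limit. This proves convergence to a continuous version of $\mathcal Q$.

The same decomposition gives $\mathrm{Var}(\mathcal Q(s+h)-\mathcal Q(s))=(k-2)sh+O(h^{3/2})$, which implies (4.6). Finally, the part of the integral in $x_n^2b_n^{-1/2}W$ over $u\ge Kx_n$ has absolute mean at most $C/K$. The convergence to $Z$ follows by continuous mapping and letting $K\to\infty$. ∎

In particular,
$$\frac{H(sx_n)}{b_n}\to s^2,\qquad\frac{V(sx_n)}{b_n}\to\frac{s^2}{2(k-1)},\qquad\sup_{x\ge\eta x_n}\frac{H(x)}{\ell x^2}=O_{\mathbb P}(1).\tag{4.9}$$
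Let $\Theta_j$ be the value of $\Theta$ after the thinning step of round $j$.

**Lemma 10.** *The first thinning step ends at level $p_c+o_{\mathbb P}(1)$, and $\ell+\Theta_1=\ell/p_1+o_{\mathbb P}(\ell\varepsilon_n)$. For $j\ge2$, the $j$th thinning step multiplies the level by $1-o_{\mathbb P}(1)$. On the event $\{\xi_{j-1}\ge\eta x_n\}$,*
$$\Theta_j-\Theta_{j-1}=(\lambda_{j-1}-\lambda_j)\,\varepsilon_n\frac{H(\xi_{j-1})}{\xi_{j-1}^2}+o_{\mathbb P}(\ell\varepsilon_n).$$

*Proof.* In the first round, $2B$ differs by $O_{\mathbb P}(\sqrt\ell)$ from the number of labels above $p_1$. The sum of the inverse squares of those labels has mean $\ell(1/p_1-1)$ and variance $O(\ell)$. Since $\varepsilon_n\sqrt\ell\to\infty$, the first claims follow.

In a later round, $2m=H(\xi_{j-1})$ and $1-p_j/p_{j-1}\sim(\lambda_{j-1}-\lambda_j)\varepsilon_n$. Given $m$ and $B$, the level is multiplied by a factor in $[0,1]$ with mean $1-2B/(2m+1)$. This factor is therefore $1-o_{\mathbb P}(1)$, and
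$$\Theta_j-\Theta_{j-1}=(1+o_{\mathbb P}(1))\,2B/\xi_{j-1}^2.$$
By (4.9), the conditional standard deviation of $2B/\xi_{j-1}^2$ is $O_{\mathbb P}(\sqrt{\varepsilon_n\ell}/x_n)$. This is $o_{\mathbb P}(\ell\varepsilon_n)$, because $\varepsilon_nb_n\to\infty$. ∎

**Lemma 11.** *Let $x_*=\max\{\eta x_n,\xi_r\}$. Then $\sup_{x\ge x_*}|M(x)|=o_{\mathbb P}(\ell/\sqrt{b_n})$.*

*Proof.* By (4.3), (4.4), (4.9) and Lemma 10, w.h.p.
$$Y(x)/x^2\le2\ell/p_c+2|M(x)|\qquad\text{for all }x\ge x_*.$$
Stop at level $x_*$, or earlier if $Y(x)/x^2$ reaches $3\ell/p_c$. Up to this stopping time, $\langle M\rangle\le C\ell/(\eta x_n)^2=O(\ell^2/b_n)$, and so $\sup|M|=o_{\mathbb P}(\ell)$. The displayed bound then shows that w.h.p. the earlier stop does not occur.

Now fix $K$. For $x_*\le x\le Kx_n$, both $\ell+\Theta(x)$ and $\ell\varphi_n(x)$ equal $\ell/p_c+o_{\mathbb P}(\ell)$. By (4.3), $Y(x)/x^2=o_{\mathbb P}(\ell)$ uniformly on this range. Hence w.h.p.
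$$\langle M\rangle(x_*)\le C\ell/(Kx_n)^2+o_{\mathbb P}(\ell/x_n^2).$$
Since $K$ is arbitrary, $\langle M\rangle(x_*)=o_{\mathbb P}(\ell^2/b_n)$. Stop when the predictable variation reaches $\gamma\ell^2/b_n$, apply Doob's inequality, and let $\gamma\downarrow0$. ∎

*Proof of Proposition 7.* We have $p_c\sqrt{b_n}/(\ell x_n^2\varepsilon_n)\to\sigma$, so Lemma 9 gives $X_n\Rightarrow X$.

Multiply (4.3) by $p_c/(\ell\varepsilon_n)$. The terms $M$ and $E$ become $o_{\mathbb P}(1)$, uniformly for $x\ge x_*$. In the peeling step of round $j$, the left side of (4.2) therefore equals
$$\frac{p_c(\ell+\Theta_j)/\ell-1}{\varepsilon_n}-X_n(s)+o_{\mathbb P}(1).$$
For $j=1$, the first term tends to $-\lambda_1$ by Lemma 10. This proves (4.2) for $j=1$.

Choose $\lambda'\in(\lambda_1,\lambda^*)$. By Assumption 1(iii) and (4.4),
$$\lim_{K\to\infty}\liminf_n\mathbb P\Big(\sup_{K\le s\le1/x_n}X_n(s)\le-\lambda'\Big)=1.$$
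Since $Y(\xi_1)=0$, it follows that $\xi_1/x_n$ is tight.

By (4.9), $H(\xi_{j-1})/\xi_{j-1}^2=(1+o_{\mathbb P}(1))\ell/p_c$ on the event $\{\xi_{j-1}\ge\eta x_n\}$. Lemma 10 now gives (4.2) for every $j$. ∎

## 5. Convergence of core sizes

### 5.1 Sample path properties

*Proof of Theorem 3.* By (4.6) and self-similarity, $Z(s)$ has positive variance for every $s$. If $S(\lambda)=s>0$, then $X(s)=-\lambda$. So $S(\lambda)$ has no positive atom.

The function $S$ is left-continuous. If $S(\lambda)<S(\lambda+)$, then $\max_IX=-\lambda$ for every sufficiently short closed interval $I$ around $S(\lambda+)$. We can choose $I$ with rational endpoints, and so short that $\mathrm{Cov}(Z(s),Z(s_0))>0$ on $I$, where $s_0=\min I$.

For any such fixed $I$, write $Z(s)=a(s)Z(s_0)+Z^\perp(s)$, where $a>0$ on $I$ and $Z^\perp$ is independent of $Z(s_0)$. Given $Z^\perp$, the maximum of $X$ over $I$ is strictly increasing in $Z(s_0)$. It therefore equals $-\lambda$ with probability zero. There are countably many such intervals, so $\lambda$ is regular.

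Every positive value of $S$ belongs to the set
$$\mathcal R=\{s:X(u)\le X(s)\text{ for all }u\ge s\}.$$
Fix $s$. By (4.6) and polarization, the Gaussian processes $t\mapsto h^{-1/2}(X(s+ht)-X(s))$ converge, as $h\downarrow0$, to a non-zero multiple of Brownian motion in finite-dimensional distributions. Hence $\mathbb P(s\in\mathcal R)=0$. By Fubini's theorem, $\mathcal R$ has Lebesgue measure zero almost surely. A monotone function whose range is a null set increases only by jumps.

Finally, put $\psi(y)=\min\{y,1/y\}$. By the variance bound in Lemma 9 and Cauchy–Schwarz,
$$\big|\mathrm{Cov}(\mathcal Q(s)/s,\mathcal Q(1))\big|\le C\int_0^\infty\sqrt{\psi(sy)\psi(y)}\,\frac{dy}y\to0\qquad(s\to0).$$
A stationary Gaussian process whose covariance tends to zero is ergodic. So $e^{-t}\mathcal Q(e^t)$ is ergodic, and by (1.2) so is $e^tZ(e^t)$. Consequently $\limsup_{s\downarrow0}sZ(s)=\infty$ almost surely. If $sF(s)$ is bounded below near zero, this gives $S(\lambda)>0$ for every $\lambda$. ∎

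### 5.2 Finite-dimensional convergence

*Proof of Theorem 1.* By Proposition 7, every subsequence has a further subsequence along which
$$(X_n,\xi_1/x_n,\dots,\xi_r/x_n)\Rightarrow(X,s_1,\dots,s_r).$$
Put $s_0=\infty$. By Lemma 10, the peeling step of round $j$ covers the interval $(s_j,s_{j-1})$ in the limit. Since $Y\ge0$ and $Y(\xi_j)=0$, equation (4.2) gives
$$\lambda_j+X\le0\ \text{ on }(s_j,s_{j-1}),\qquad\lambda_j+X(s_j)=0\ \text{ if }s_j>0.$$

The $\lambda_j$ decrease and $X$ is continuous, so $\lambda_j+X\le0$ on all of $(s_j,\infty)$. Hence $S(\lambda_j)\le s_j$. The equality gives $s_j\le S(\lambda_j+)$. By regularity, $s_j=S(\lambda_j)$ almost surely.

The theorem now follows from (4.1) and (4.9). When $s_j=0$, we also use that $H$ and $V$ are monotone. ∎

## 6. Proof for simple graphs

Condition the matching on being simple. We reveal it by peeling, with no thinning. Once a light vertex $v$ has been selected, we keep using its half-edges until none remain.

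Before a step, let $a_i$ be the number of alive half-edges at vertex $i$, and put
$$L=\sum_ia_i,\qquad\nu=\frac1L\sum_ia_i^2.$$
Let $T$ be the set of vertices paired with $v$ since it was selected. Then $a_v+|T|<k$. The unrevealed graph $G$ is uniform among the simple graphs with degrees $(a_i)$ that have no edge between $v$ and $T$. Let $\pi$ be the conditional law of the partner of the half-edge killed in this step.

**Lemma 12.** *Suppose that $L$ is sufficiently large and $\nu\le L^{1/10}$. Then the total variation distance between $\pi$ and the uniform law on the other $L-1$ half-edges is at most*
$$\frac1L\Big(C\nu^2+\sum_{u\in T}a_u\Big).$$
*The expected degree $a_j$ of the partner's vertex is at most $2\nu$.*

*Proof.* We use the switching method, as in [10, 16]. Let $A_i$ consist of $i$, its neighbors in $G$, and the vertices to which it is forbidden to be joined. Put $w(i)=\sum_{u\in A_i}a_u$. Since $\max_ua_u\le\sqrt{\nu L}$, Cauchy–Schwarz gives
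$$w(i)\le\sqrt{|A_i|\,\nu L}\le C(\nu L)^{3/4}\le L/5.$$

Suppose that $ij\in G$. Choose an oriented edge $(u,u')$ with $u\notin A_i$ and $u'\notin A_j$, and replace $ij,uu'$ by $iu,ju'$. The result is again an admissible graph. There are at least $L-w(i)-w(j)$ choices, and each resulting graph arises in at most $a_ia_j$ ways. Thus
$$\mathbb E\big[(L-w(i)-w(j))\mathbf 1_{\{ij\in G\}}\big]\le a_ia_j.\tag{6.1}$$
In particular, $\mathbb P(ij\in G)\le2a_ia_j/L$. This bound also holds conditionally on the presence of one other edge, since preserving that edge excludes at most two more choices.

The partner lies at $j$ with probability $\mathbb P(vj\in G)/a_v\le2a_j/L$, and it is then uniform among the half-edges of $j$. This proves the last claim. By (6.1), the total variation distance is at most
$$\sum_{j\ne v}\Big(\frac{\mathbb P(vj\in G)}{a_v}-\frac{a_j}L\Big)^+\le\frac{\mathbb Ew(v)}L+\frac1{a_vL}\,\mathbb E\sum_{j:\,vj\in G}w(j).$$
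The edge bounds give
$$\mathbb Ew(v)\le a_v+2a_v\nu+\sum_{u\in T}a_u,\qquad\mathbb E\sum_{j:\,vj\in G}w(j)\le a_v^2+2a_v\nu+4a_v\nu^2.$$
Since $a_v<k$ and $\nu\ge1$, the lemma follows. ∎

We now generate this exploration from the labels of Section 4. After a kill, the next half-edge $f$ due to ring is uniform among the $L-1$ alive ones. Treat it as a proposal, and accept it with probability $\min\{1,(L-1)\pi(f)\}$. If it is rejected, choose $f'$ with probability proportional to $(\pi(f')-1/(L-1))^+$. Then *exchange* the labels of $f$ and $f'$, so that $f'$ rings instead.

The partner now has law $\pi$, and the probability of an exchange is the distance in Lemma 12. Given the history, the labels of the alive half-edges remain independent and uniform below the current level.

Let $K(x)$ count the exchanges made at levels at least $x$ whose smaller label is below $x$. Put
$$J(x)=\sum_{\text{exchanges at }u\ge x}x/u.$$
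We use primes for quantities computed from the final labels. An exchange alters the set of half-edges with label below $x$ only if it is counted by $K(x)$. Therefore
$$\sum_i|D_i'(x)-D_i(x)|\le2K(x).\tag{6.2}$$

**Lemma 13.** *For each $\eta>0$, w.h.p. $K(x)+J(x)\le(\ell x^2)^{1/4}$ for all $x\ge\eta x_n$.*

*Proof.* Index the steps by $L=\ell,\ell-2,\dots$, and let $u_L$ be the level of the ring in step $L$. Then $\log(1/u_L)$ is a sum of independent exponential variables with rates $\ell-1,\ell-3,\dots,L-1$. Its mean is $\frac12\log(\ell/L)+O(1/L)$ and its variance is $O(1/L)$. Put $L_n=\ell(\eta x_n)^2/4$, which tends to infinity. By Kolmogorov's inequality, w.h.p.
$$L/2\le\ell u_L^2\le2L\qquad\text{for all steps with }L\ge L_n.\tag{6.3}$$
On this event, every step with $u_L\ge\eta x_n$ has $L\ge L_n$.

Call a step *good* if it and all earlier steps satisfy $L\ge L_n$, $\nu\le L^{1/10}$ and the inequalities in (6.3). The level of a ring is independent of the proposed half-edge, so goodness can be revealed before the proposal. Every member of $T$ was a partner in one of the preceding $k$ steps. The two parts of Lemma 12 therefore give
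$$\mathbb P(\text{step }L\text{ is good and has an exchange})\le CL^{-4/5}.$$

Let $z=2^j\eta x_n\le1$, with $j\ge0$. For $z\le x\le2z$, the good steps contribute to $K(x)+J(x)$ at most
$$\Xi_z=\sum_{\text{good exchanges},\ u_L\ge z}\Big(\mathbf 1_{\{\text{smaller label}<2z\}}+\frac{2z}{u_L}\Big).$$
The smaller label is conditionally uniform on $[0,u_L]$. Hence
$$\mathbb E\,\Xi_z\le C\sum_{L\ge\ell z^2/2}L^{-4/5}z\sqrt{\ell/L}\le C(\ell z^2)^{1/5}.$$
By Markov's inequality and a union bound over $j$, w.h.p. $\Xi_z\le(\ell z^2)^{1/4}$ for all these $z$. Similarly, (4.7) and monotonicity show that w.h.p.
$$\sum_if_H(D_i(x))^2\le(\ell x^2)^{21/20}\qquad\text{for all }x\ge\eta x_n.$$

On these events, we show by induction that every step with $u_L\ge\eta x_n$ is good. Suppose that such a step starts at level $x$ and that all earlier steps are good. Then $\ell x^2\le2(L+2)$ and $K(x)\le(\ell x^2)^{1/4}$. The function $f_H$ is $k$-Lipschitz, so (6.2) gives, for large $n$,
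$$\sum_ia_i^2\le kL+2(\ell x^2)^{21/20}+8k^2(\ell x^2)^{1/2}\le L^{11/10}.$$
Thus the step is good, and the lemma follows. ∎

*Proof of Theorem 2.* The exploration above is Algorithm 1 run with the final labels. The proof of Lemma 8 is pathwise. So (4.3) holds with $\Theta=0$, with $W'$ built from $Q'-\mathbb EQ$, and with $M'$ built from the actual light rings.

Let $M$ be built from the light *proposals* instead. It is a martingale with the predictable variation stated in Section 4, and $|M'(x)-M(x)|\le J(x)/x^2$. By (6.2) and Lemma 13, w.h.p.
$$|Q'-Q|+|H'-H|+|V'-V|\le C(\ell x^2)^{1/4}\qquad\text{for }x\ge\eta x_n.$$
Consequently, uniformly on this range,
$$|W'(x)-W(x)|+|M'(x)-M(x)|\le C\ell(\ell x^2)^{-3/4}=o(\ell/\sqrt{b_n}).$$

Thus (4.3) holds with the original $W$, the martingale $M$, and an additional error $o_{\mathbb P}(\ell/\sqrt{b_n})$. This error is negligible in the proofs of Lemma 11, Proposition 7 and Theorem 1. They give $\xi_1/x_n\Rightarrow S(0)$, together with the stated limits for $V'(\xi_1)$ and $H'(\xi_1)/2$.

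Finally, suppose that $S(0)>0$ almost surely and that $d_i\ge\sqrt\ell/C$. The event $\{\xi_1\ge\eta x_n\}$ has probability tending to one as $n\to\infty$ and then $\eta\downarrow0$. On this event,
$$D_i'(\xi_1)\ge D_i(\eta x_n)-2K(\xi_1)=(1+o_{\mathbb P}(1))\,\eta x_nd_i-O_{\mathbb P}(b_n^{1/4}).$$
Since $x_nd_i$ has order at least $\sqrt{b_n}$, the right side tends to infinity. So vertex $i$ is heavy at the end, and its degree in the core is $D_i'(\xi_1)$. ∎
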